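\documentclass[10pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\fm{\mathfrak m}
\def\fo{\mathfrak o}
\def\bM{\mathbf M}
\def\bH{\mathbf H}
\def\bF{\mathbf F}
\def\hA{\widehat A}
\def\oY{\overline Y}
\def\tG{\widetilde G}
\def\tM{\widetilde M}
\def\FM{\mathrm{FM}}
\def\Rep{\mathrm{Rep}}
\def\Pic{\mathrm{Pic}}
\def\End{\mathrm{End}}
\def\cEnd{\mathcal End}
\def\gr{\mathrm{gr}\,}

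\title{On finite covers of Tannaka groups of perverse sheaves on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a semisimple perverse sheaf, or holonomic $\cD$-module, on a complex
abelian variety $A$. We prove that every connected finite cover of the identity
component of the Tannaka group of $M$ is realized on $A$, once $M$ is pushed
forward by an isogeny. Without the isogeny there is exactly one obstruction, a class
in the second cohomology of the dual abelian variety, and it can be non-zero.
The proof rests on an algebraic description, outside codimension two, of the
Fourier--Mukai transforms of holonomic modules.

\noindent 2020 Mathematics Classification: 14K12, 14F10, 18M25.
\end{abstract}

\section{Introduction}

The group law of a complex abelian variety $A$ defines a convolution product on
perverse sheaves and on holonomic $\cD$-modules. Kr\"amer and Weissauer (\cite{KW1})
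showed that perverse sheaves form a Tannakian category once the objects of Euler
characteristic zero are discarded. The same holds for holonomic modules
(\cite{Sc}, \cite{Kr1}). So each object $M$ has a Tannaka group $G(M)$, whose
representations are again perverse sheaves, or holonomic modules, on $A$.

These groups have been applied to the Schottky problem (\cite{KW2}, \cite{Kr2}),
to big monodromy theorems and to the Shafarevich conjecture (\cite{LS}, \cite{JKLM}).
In such arguments one wants to pass to a finite cover $\tG$ of $G(M)$, for instance
to split the group into simple factors, or to use spin representations. This raises
the {\em lifting problem}: do the representations of $\tG$ also come from sheaves on $A$?

The group of components of $G(M)$ is understood. By Weissauer (\cite{We}) it is
controlled by torsion points of $A$, and it disappears when $M$ is replaced by its
direct image $[n]_*M$ under multiplication by a suitable $n$. Kr\"amer (\cite{Kr1})
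explained this by viewing the Fourier--Mukai transform of $M$ as a principal
$G(M)$-bundle. For finite covers, the closest result is also due to Kr\"amer
(\cite{Kr2}, see also \cite{JKLM}): after multiplication by an integer, the
representations of $\tG$ can be matched with conic Lagrangian cycles in $T^*A$.
This gives the characteristic cycles that the missing sheaves should have. As far as
I know, the existence of the sheaves has remained open.

Here we solve the lifting problem. If $G(M)$ is connected and $\tG\to G(M)$ is an
isogeny with kernel $\mu$, we attach to $M$ a class $w\in H^2(\hA,\mu)$ and prove
that the lift exists if and only if $w=0$ (Theorem \ref{obstruction}). Replacing $M$
by $[n]_*M$ multiplies $w$ by $n^2$, so the lift always exists after an isogeny
(Theorem \ref{main}). An example with group $SO_3$ shows that the isogeny cannot be
omitted.

It follows that the occurrence of a connected reductive group as a Tannaka group on
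$A$ depends only on its Lie algebra. We also obtain a factorization of simple objects
under convolution, and half-spin sheaves for general theta divisors in odd dimension.
We do not address whether the new sheaves are of geometric origin.

A principal bundle is easy to lift. The difficulty is to recognize the associated
vector bundles as transforms of holonomic modules. We prove that, outside codimension
two, these transforms are characterized by a condition on a single abelian variety at
infinity (Theorem \ref{image}). The condition then passes from $\cEnd(\cS)$ to $\cS$
by an argument with maximal orders. For elliptic curves, reading a $\cD$-module from
the behaviour of its transform at infinity is an idea found in the work of Ben-Zvi
and Nevins (\cite{BN}). The principal bundles that we lift are those of \cite{Kr1}.

Section \ref{prelim} collects the known results that we use. The theorems are stated
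and proved in Section \ref{lifting}, except for the argument with orders, which is
given in Appendix \ref{app}.

\bigskip
\noindent{\bf Notation and conventions}

The ground field is $\CC$, and $\cD$-modules are algebraic. We fix an abelian variety
$A$ of dimension $g\geq 1$, with dual $\hA$, and put $V=H^0(A,\Omega^1_A)$, so that
$T^*A=A\times V$. Projective spaces and bundles parametrize lines. Multiplication by
$n$ on a commutative group is denoted by $[n]$, and $\delta_x$ is the simple
$\cD_A$-module supported at $x\in A$.

An open subset of a smooth variety is {\em big} if its complement has codimension at
least $2$. Reflexive sheaves and their morphisms are determined by their restrictions
to a big open set. Their tensor product is always followed by the double dual.

Reductive groups need not be connected, and $G^\circ$ is the identity component of
$G$. Tensor functors are $\CC$-linear and symmetric.

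\section{Preliminaries}\label{prelim}

\subsection{Tannaka groups}\label{tannaka}

Let $\chi(M)$ be the Euler characteristic of the de Rham complex of a holonomic module
$M$, placed in degrees $[-g,0]$. It is non-negative, and the modules with $\chi=0$
form a Serre subcategory. Let $\bM(A)$ be the quotient category. The convolution $M*N$
is the direct image of $M\boxtimes N$ under the sum $A\times A\to A$. It makes
$\bM(A)$ a rigid abelian tensor category with unit $\delta_0$. The tensor subcategory
$\langle M\rangle$ generated by an object is equivalent to $\Rep(G(M))$ for a linear
algebraic group $G(M)$, and $M$ corresponds to a faithful representation of dimension
$\chi(M)$ (\cite{KW1}, \cite{Sc}, \cite{Kr1}). In particular $M$ is semisimple if and
only if $G(M)$ is reductive.

\begin{definition}
Let $G$ be a reductive group. A {\em $G$-object} is a tensor functor
$\rho:\Rep(G)\to\bM(A)$. Given a surjection $p:\tG\to G$ of reductive groups, a
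{\em lift} of $\rho$ is a $\tG$-object whose restriction to $\Rep(G)$ is isomorphic
to $\rho$.
\end{definition}

A $G$-object is exact, because $\Rep(G)$ is semisimple. If $W$ is a faithful
representation of $G$, then $\rho$ takes values in $\langle\rho(W)\rangle$ and
corresponds to a closed embedding $G(\rho(W))\subset G$, unique up to conjugation
(\cite{DM}).

The regular holonomic modules give a full tensor subcategory of $\bM(A)$, closed under
subquotients. By the Riemann--Hilbert correspondence it is the category of perverse
sheaves modulo those with $\chi=0$. We call its objects {\em regular}.

\begin{lemma}\label{regular}
If a $G$-object with regular values has a lift, then it has a lift with regular values.
\end{lemma}

\begin{proof}
The analytic de Rham complex of any holonomic module is a perverse sheaf. Its
formation commutes with external products and with proper direct images
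(\cite[Chapter 4]{HTT}). Composing with the inverse of the Riemann--Hilbert
correspondence, we get a tensor functor from $\bM(A)$ to its regular part, which is
isomorphic to the identity on the regular part. Apply it to the given lift.
\end{proof}

\subsection{The Fourier--Mukai transform}\label{fourier}

Let $k\supset\CC$ be a field. A vector bundle on $\hA_k$ is {\em homogeneous} if, over
$\bar k$, it is an iterated extension of line bundles in $\Pic^0$. The zero bundle is
allowed. Mukai's transform $\Phi$ is an exact equivalence from the coherent sheaves
with finite support on $A_k$ to the homogeneous bundles on $\hA_k$ (\cite{Mu}).
Homogeneous bundles are closed under kernels, cokernels, extensions, tensor products
and duals. In particular a morphism between them has constant rank.

Let $E$ be the moduli space of triples $(L,\lambda,\nabla)$, where $L\in\hA$,
$\lambda\in\CC$ and $\nabla$ is an integrable $\lambda$-connection on $L$. It is a
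vector bundle of rank $g+1$ over $\hA$, and $\lambda$ is a linear function on it. The
locus $\lambda=0$ is $\hA\times V$. The locus $\lambda=1$ is the group
$$Y=A^\natural$$
of line bundles with integrable connection, an affine bundle over $\hA$. Put
$$\oY=\PP(E),\qquad D=\oY\setminus Y=\hA\times\PP(V),$$
and denote by $\pi$ the projections of $Y$ and $\oY$ to $\hA$. We have
$\Pic(Y)=\Pic(\hA)$ and $\Pic(\oY)=\Pic(\hA)\oplus\mathbb ZD$.

Let $K=\CC(\PP(V))$ and let $D_K=\hA_K$ be the generic fibre of $D\to\PP(V)$. We
regard the points of $D_K$ as scheme-theoretic points of $\oY$. The line bundle
$\cO(D)$ is trivial on $D_K$.

Let $\cR=\bigoplus_k(F_k\cD_A)z^k$ be the Rees algebra of the order filtration. Thus
$\cR/(z-1)=\cD_A$, and coherent $\cR/z$-modules are coherent sheaves on $A\times V$.

\begin{theorem}[Laumon, Rothstein, Polishchuk]\label{LR}
\ \par
\begin{itemize}
\item[a)] There is an equivalence $\FM:D^b_{coh}(\cD_A)\to D^b_{coh}(\cO_Y)$. It sends
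the modules $\delta_x$ to the line bundles in $\pi^*\Pic^0(\hA)$, with
$\FM(\delta_0)=\cO_Y$. It turns convolution into derived tensor product and $[n]_*$
into $[n]^*$. For holonomic $M$, the complex $\FM(M)$ has rank $\chi(M)$.
\item[b)] There is an equivalence $\widetilde{\FM}$ between the bounded derived
categories of coherent graded $\cR$-modules and of $\CC^*$-equivariant coherent sheaves
on $E$. Under derived restriction it becomes $\FM$ at $z=\lambda=1$, and it becomes the
transform $\Phi$ relative to $V$ at $z=\lambda=0$.
\end{itemize}
\end{theorem}

See \cite{La}, \cite{Ro} and \cite{PR}, and the accounts in \cite{PS} and \cite{Sc}.
In b) the kernel is the universal $\lambda$-connection. It is $\CC^*$-equivariant,
which is why the equivalence holds with gradings. Sign conventions on $A$ and $V$
play no role below.

\begin{lemma}\label{divisors}
A closed subset of $\oY$ disjoint from $D_K$ has codimension at least $2$.
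\end{lemma}

\begin{proof}
Suppose that a prime divisor $Z$ is disjoint from $D_K$. Then $Z\neq D$ and $\cO(Z)$ is
trivial on $D_K$, so $Z$ is linearly equivalent to a multiple of $D$. Hence $Z\cap Y$
is the divisor of a regular function on $Y$. This is impossible, since
$H^0(Y,\cO_Y)=\End(\delta_0)=\CC$.
\end{proof}

\begin{definition}
A coherent sheaf on $\oY$ is {\em good} if it is locally free at the points of $D_K$
and its restriction to $D_K$ is homogeneous. We denote by $\bH(Y)$ the full category
of reflexive sheaves on $Y$ which have a good extension to $\oY$.
\end{definition}

The category $\bH(Y)$ is closed under direct sums, tensor products and duals. Its
objects of rank one are the line bundles in $\pi^*\Pic^0(\hA)$.

\subsection{Modules of finite degree}\label{finitedegree}

Let $M$ be a coherent $\cD_A$-module, not necessarily holonomic. We say that $M$ has
{\em finite degree} if the fibre of its characteristic variety over the generic point
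of $V$ is finite, and {\em degree zero} if this fibre is empty. These modules form
Serre subcategories $\bF_0\subset\bF$. Holonomic modules have finite degree, because
their characteristic varieties have dimension $g$.

We need the purity theorem of Gabber and Kashiwara (\cite[Chapter 2]{Ka},
\cite[Appendix IV]{Bj}): {\em if the characteristic varieties of all non-zero coherent
submodules of $M$ have dimension $j$, then every irreducible component of the
characteristic variety of $M$ has dimension $j$.}

\begin{lemma}\label{holpart}
Every $M\in\bF$ has a holonomic submodule $M'$ with $M/M'\in\bF_0$.
\end{lemma}

\begin{proof}
Let $M_j$ be the largest submodule of $M$ whose characteristic variety has dimension
at most $j$, and put $M'=M_g$. For $j>g$, every component of the characteristic
variety of $M_j/M_{j-1}$ has dimension $j$, by purity. If such a component dominated
$V$, its generic fibre would be infinite. So $M_j/M_{j-1}\in\bF_0$ for all $j>g$.
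\end{proof}

\section{Lifting of Tannaka groups}\label{lifting}

For $M\in\bF$ put
$$\widehat M=\big(\mathcal H^0\FM(M)\big)^{\vee\vee}.$$
We prove the following three results, each by means of the previous one.

\begin{theorem}\label{image}
The functor $M\mapsto\widehat M$ is an equivalence of tensor categories
$\bM(A)\to\bH(Y)$.
\end{theorem}

\begin{theorem}\label{obstruction}
Let $1\to\mu\to\tG\to G\to 1$ be a central extension of reductive groups, with $\mu$
finite. To each $G$-object $\rho$ is attached a class $w(\rho)\in H^2(\hA,\mu)$ such that:
\begin{itemize}
\item[a)] $\rho$ has a lift if and only if $w(\rho)=0$;
\item[b)] $w([n]_*\circ\rho)=n^2w(\rho)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main}
Let $M\in\bM(A)$ be semisimple and let $p:\tG\to G(M)^\circ$ be an isogeny of connected
groups. There exist $n\geq1$ and a semisimple $\tM\in\bM(A)$ such that
$$[n]_*M\in\langle\tM\rangle,\qquad G([n]_*M)=G(M)^\circ,\qquad G(\tM)=\tG,$$
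and the induced surjection $G(\tM)\to G([n]_*M)$ is $p$.

If $G(M)$ is connected, one can take any $n$ such that $n^2$ annihilates $\ker p$.
If $M$ is a perverse sheaf, one can take for $\tM$ a perverse sheaf.
\end{theorem}

The proofs are in Sections \ref{secimage}, \ref{secobstruction} and \ref{secmain}.
Section \ref{secexample} gives an example in which $G(M)$ is connected and $n=1$ is
not possible.

\subsection{The image of the transform}\label{secimage}

\begin{lemma}\label{forward}
Let $M\in\bF$. There is a closed set $Z\subset\oY$, disjoint from $D_K$, such that
$\FM(M)$ is a vector bundle placed in degree $0$ on the big open set $Y\setminus Z$.
Moreover $\widehat M\in\bH(Y)$, and $\widehat M=0$ if and only if $M\in\bF_0$.
\end{lemma}

\begin{proof}
Choose a good filtration of $M$ and apply $\widetilde{\FM}$ to its Rees module. Away
from the zero section of $E$, the result descends to a bounded coherent complex $C$ on
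$\oY$, with $C|_Y=\FM(M)$.

The derived restriction of $C$ to $D_K$ becomes $\Phi((\gr M)_{\CC(V)})$ after the
field extension $K\subset\CC(V)$. Since $(\gr M)_{\CC(V)}$ has finite support, this
restriction is a homogeneous bundle placed in degree $0$. It vanishes exactly when
$M\in\bF_0$. By Nakayama's lemma, $C$ is a vector bundle in degree $0$ on an open set
containing $D_K$. Let $Z$ be the complement. Then $\mathcal H^0(C)^{\vee\vee}$ is a good
extension of $\widehat M$, and $Y\setminus Z$ is big by Lemma \ref{divisors}.
\end{proof}

\begin{lemma}\label{backward}
Let $\cF$ be a good sheaf on $\oY$, let $H=\cF|_{D_K}$, and put
$M^i=\mathcal H^i\FM^{-1}(\cF|_Y)$. Then $M^i\in\bF_0$ for $i\neq0$. For a suitable
good filtration, $(\gr M^0)_{\CC(V)}$ is a subquotient of $\Phi^{-1}(H)_{\CC(V)}$.
In particular $M^0\in\bF$, and $M^0\in\bF_0$ if $H=0$.
\end{lemma}

\begin{proof}
Pull $\cF$ back to the complement of the zero section of $E$, and extend it to an
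equivariant coherent sheaf on $E$. Let $N$ be the image of this sheaf under
$\widetilde{\FM}^{-1}$. Multiplication by $z-1$ is injective on graded modules, so
$$M^i=\mathcal H^i(N)/(z-1).$$
The grading of $\mathcal H^i(N)$ induces a good filtration on $M^i$, and $\gr M^i$ is a
quotient of $\mathcal H^i(N)/z$. The long exact sequence of multiplication by $z$ gives
an injection
$$\mathcal H^i(N)/z\ \hookrightarrow\ \mathcal H^i\big(\cR/z\otimes^L_{\cR}N\big).$$
By Theorem \ref{LR} b), over the generic point of $V$ the complex
$\cR/z\otimes^L_\cR N$ is $\Phi^{-1}(H)_{\CC(V)}$. This is a sheaf with finite support,
placed in degree $0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{image}.}
By Lemma \ref{forward}, a holonomic module lies in $\bF_0$ if and only if $\chi=0$.
Holonomic modules form a Serre subcategory of $\bF$, so the functor
$\bM(A)\to\bF/\bF_0$ is fully faithful. It is an equivalence by Lemma \ref{holpart}.

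A morphism in $\bF$ with kernel and cokernel in $\bF_0$ induces an isomorphism of the
transforms on a big open set. Therefore Lemmas \ref{forward} and \ref{backward} give
functors
$$T:\bF/\bF_0\to\bH(Y),\qquad T(M)=\widehat M,$$
$$S:\bH(Y)\to\bF/\bF_0,\qquad S(\cF)=\mathcal H^0\FM^{-1}(\cF).$$
We check that they are quasi-inverse.

Let $\cF\in\bH(Y)$ and $N=\FM^{-1}(\cF)$. By Lemma \ref{backward}, the cones of the
natural maps
$$N\longleftarrow\tau_{\leq0}N\longrightarrow\mathcal H^0(N)$$
have cohomology in $\bF_0$. Their transforms vanish on a big open set, which gives a
natural isomorphism $TS(\cF)\cong\cF$.

Now let $M\in\bF$ and take $Z$ as in Lemma \ref{forward}. The cones of the natural maps
$$\FM(M)\longleftarrow\tau_{\leq0}\FM(M)\longrightarrow\widehat M$$
have cohomology sheaves supported on $Z\cap Y$. Such a sheaf extends to a coherent
sheaf supported on $Z$, which is good with $H=0$. By Lemma \ref{backward}, the inverse
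transforms of the two cones have cohomology in $\bF_0$. This gives a natural
isomorphism $ST(M)\cong M$ in $\bF/\bF_0$.

Finally, for holonomic $M$ and $N$, the isomorphism
$\FM(M*N)\cong\FM(M)\otimes^L\FM(N)$ is an isomorphism of vector bundles on a big open
set. It makes $T$ a tensor functor, as in \cite{Kr1}. \hfill$\Box$

\subsection{The obstruction}\label{secobstruction}

The following criterion is proved in Appendix \ref{app}.

\begin{proposition}\label{key}
Let $\cS$ be a non-zero reflexive sheaf on $Y$. If $\cEnd(\cS)\in\bH(Y)$ and
$\det\cS\in\pi^*\Pic^0(\hA)$, then $\cS\in\bH(Y)$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{obstruction}.}
By Theorem \ref{image} we may regard $\rho$ as a tensor functor
$\widehat\rho:\Rep(G)\to\bH(Y)$. Let $W_0$ be a faithful representation, and let
$U\subset Y$ be a big open set on which $\widehat\rho(W_0)$ is locally free. Every
representation of $G$ is a direct summand of a sum of tensor products of copies of
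$W_0$ and $W_0^\vee$. So $\widehat\rho$ gives an exact tensor functor from $\Rep(G)$ to
vector bundles on $U$. This is the same as a $G$-torsor $\cT$ on $U$
(\cite[Theorem 3.2]{DM}).

Since $\mu$ is central, there is an exact sequence of pointed sets in \'etale cohomology
$$H^1(U,\tG)\longrightarrow H^1(U,G)\stackrel{\partial}{\longrightarrow}H^2(U,\mu).$$
As $U$ is big and $Y$ is an affine bundle over $\hA$, we have
$$H^2(U,\mu)=H^2(Y,\mu)=H^2(\hA,\mu).$$
Define $w(\rho)=\partial(\cT)$. This class does not depend on $U$.

The torsor of $[n]_*\circ\rho$ is $[n]^*\cT$, and $[n]^*$ acts on $H^2(\hA,\mu)$ as
multiplication by $n^2$. This proves b).

A lift of $\rho$ gives a $\tG$-torsor which lifts $\cT$ over a big open set, and then
$w(\rho)=0$. Conversely, suppose that $w(\rho)=0$, and choose a $\tG$-torsor on $U$
lifting $\cT$. For $W\in\Rep(\tG)$, let $\cS_W$ be the reflexive extension to $Y$ of the
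associated vector bundle. Then $W\mapsto\cS_W$ is a tensor functor extending
$\widehat\rho$. By Theorem \ref{image}, it remains to show that $\cS_W\in\bH(Y)$.

We may assume $W$ irreducible. Then $\mu$ acts on $W$ by scalars, so $\End(W)$ and
$(\det W)^{\otimes|\mu|}$ are representations of $G$. Hence $\cEnd(\cS_W)$ and
$(\det\cS_W)^{\otimes|\mu|}$ belong to $\bH(Y)$. The N\'eron--Severi group of $\hA$ has
no torsion, so $\det\cS_W\in\pi^*\Pic^0(\hA)$. Now apply Proposition \ref{key}.
\hfill$\Box$

\subsection{Connected covers}\label{secmain}

The next lemma is known (\cite{We}, \cite{Kr1}). We give the short proof in the present
language.

\begin{lemma}\label{components}
Let $M$ be semisimple, $G=G(M)$ and $G_n=G([n]_*M)$. Then
$G^\circ\subset G_n\subset G$. If the order of $G/G^\circ$ divides $n$, then
$G_n=G^\circ$.
\end{lemma}

\begin{proof}
Let $\rho:\Rep(G)\to\langle M\rangle$ be the equivalence, with torsor $\cT$ on $U$.
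Take as fibre functors the fibres at a point $y'\in[n]^{-1}U$ and at $y=ny'$. The
$G$-object $[n]_*\circ\rho$ gives the inclusion $G_n\subset G$. The direct image of a
semisimple module under a finite \'etale Galois map is semisimple, so $G_n$ is reductive.

Let $W\in\Rep(G)$. The $G_n$-invariants of $W$ are the values at $y'$ of the elements of
$$H^0\big(Y,[n]^*\widehat\rho(W)\big)=\bigoplus_\eta\mathrm{Hom}\big(\eta,\widehat\rho(W)\big),$$
where $\eta$ runs over the $n$-torsion line bundles on $Y$. A non-zero map
$\eta\to\widehat\rho(W)$ corresponds, by Theorem \ref{image}, to a line in $W$ on which
$G$ acts by a character of finite order. So $W^{G_n}\subset W^{G^\circ}$. A reductive
subgroup of $G$ is the stabilizer of a vector in some representation, hence
$G^\circ\subset G_n$.

The finite torsor $\cT/G^\circ$ is given by a homomorphism from
$\pi_1(U)=H_1(\hA,\mathbb Z)$ to $G/G^\circ$. If the order of $G/G^\circ$ divides $n$,
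its pullback by $[n]$ is trivial. Then $G_n$ acts trivially on all representations of
$G/G^\circ$, that is, $G_n\subset G^\circ$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Lemma \ref{components}, after a first direct image we may assume that $G=G(M)$ is
connected. The kernel $\mu$ of $p$ is central, because $\tG$ is connected. Let
$\rho:\Rep(G)\to\langle M\rangle$ be the equivalence, and suppose that $n^2$ annihilates
$\mu$. By Theorem \ref{obstruction}, $[n]_*\circ\rho$ has a lift $\widetilde\rho$. If $M$
is regular, we choose $\widetilde\rho$ with regular values, using Lemma \ref{regular}.

Put $\tM=\widetilde\rho(W)$ for a faithful representation $W$ of $\tG$. Then
$[n]_*M\in\langle\tM\rangle$, and $G(\tM)$ is a closed subgroup of $\tG$. Its image under
$p$ is $G([n]_*M)$, which equals $G$ by Lemma \ref{components}. So $G(\tM)$ has the same
dimension as the connected group $\tG$, and they are equal. Since $\tG$ is reductive,
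$\tM$ is semisimple. \hfill$\Box$

\medskip
The first two corollaries hold both for holonomic modules and for perverse sheaves.

\begin{corollary}
Let $G$ and $G'$ be connected reductive groups with isomorphic Lie algebras. If $G$ is
the Tannaka group of an object on $A$, then so is $G'$.
\end{corollary}

\begin{proof}
Both groups are quotients, by finite subgroups, of the same product $\tG$ of a torus and
a simply connected semisimple group. By Theorem \ref{main}, $\tG=G(\tM)$ for some $\tM$.
Take the object of $\langle\tM\rangle$ given by a faithful representation of $G'$.
\end{proof}

\begin{corollary}
Let $M$ be simple, with $G(M)$ connected. For some $n\geq 1$ there is an isomorphism in
$\bM(A)$
$$[n]_*M\cong\delta_x*M_1*\cdots*M_r,$$
where the $M_i$ are simple and the Lie algebras of the groups $G(M_i)$ are the simple
factors of the Lie algebra of $G(M)$.
\end{corollary}

\begin{proof}
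Apply Theorem \ref{main} to $\tG=T\times G_1\times\cdots\times G_r$, with $T$ a torus and
the $G_i$ simply connected and almost simple. An irreducible representation of $\tG$ is
the tensor product of a character of $T$ and of irreducible representations of the $G_i$.
For the representation given by $M$ the latter are non-trivial, since its kernel is
finite. The objects of dimension one are the $\delta_x$, by Theorem \ref{image}.
\end{proof}

Let $\Theta$ be a symmetric theta divisor on a general principally polarized abelian
variety of odd dimension $g\geq3$. By \cite{KW2}, the perverse sheaf
$\delta_\Theta=\CC_\Theta[g-1]$ has Tannaka group $SO_{g!}$, with its standard
representation. Theorem \ref{main} with $n=2$ gives the following.

\begin{corollary}
On such an abelian variety there are simple perverse sheaves $S^+$ and $S^-$, of Euler
characteristic $2^{g!/2-1}$, with $G(S^+\oplus S^-)=Spin_{g!}$. They correspond to the
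half-spin representations, and $[2]_*\delta_\Theta$ corresponds to the vector
representation.
\end{corollary}

\subsection{An example with $w\neq0$}\label{secexample}

\begin{proposition}
On every elliptic curve there is a simple perverse sheaf with Tannaka group $SO_3$ which
does not lift to $SL_2$.
\end{proposition}

\begin{proof}
Here $\oY$ is a ruled surface, and $D_K=D$ is a section with trivial normal bundle. Fix
$b\in\hA$, put $L=\pi^*\cO(b)$, and choose $y\in Y$ such that $\pi(y)-b$ is not a
$2$-torsion point. Consider the extensions
$$0\longrightarrow\cO_{\oY}\longrightarrow\cS\longrightarrow L\otimes\mathcal I_y\longrightarrow0.$$
Since $H^2(\oY,L^{-1})=0$, there is an exact sequence
$$0\longrightarrow H^1(\oY,L^{-1})\longrightarrow\mathrm{Ext}^1(L\otimes\mathcal I_y,\cO)
\longrightarrow\CC\longrightarrow0,$$
and $\cS$ is locally free when its class has non-zero image in $\CC$. The restriction
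$H^1(\oY,L^{-1})\to H^1(D,L^{-1})\cong\CC$ is an isomorphism. So a general extension is
locally free and does not split on $D$. Then $\cS|_D$ is stable of degree $1$, and its
bundle of traceless endomorphisms is the sum of the three line bundles of order $2$
(\cite{At}). Thus $\cEnd_0(\cS)$ is good, and $\cEnd_0(\cS)|_Y=\widehat M$ for a
holonomic module $M$.

By Lemmas \ref{backward} and \ref{holpart}, we can choose $M$ so that each cotangent
fibre has multiplicity at most $1$ in its characteristic cycle. At an irregular
singularity this multiplicity is at least the rank of the irregular part plus the
irregularity, hence at least $2$. So $M$ is regular.

We claim that $M$ has no subobject of dimension one. Such a subobject gives a non-zero
traceless map $\varphi:\cS\otimes\eta\to\cS$ on $Y$, with $\eta\in\pi^*\Pic^0(\hA)$. For
some integer $k$, it extends to a map $\cS\otimes\eta\to\cS(kD)$ which is non-zero on
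$D$. By stability it is an isomorphism on $D$. So $\det\varphi$ is a section of
$\eta^{-2}(2kD)$ with no zero on $D$, and by Lemma \ref{divisors} it has no zero at all.
Therefore $k=0$, $\eta^2\cong\cO$, and $\varphi$ is an isomorphism on $\oY$. If $\eta$ is
trivial, then $\varphi|_D$ is a non-zero scalar of trace zero, which is absurd. If $\eta$
is non-trivial, then $H^0(\cS\otimes\eta)=0$ by the choice of $y$, whereas
$H^0(\cS)\neq0$. This proves the claim.

The trace form and the trivial determinant of $\cEnd_0(\cS)$ give $G(M)\subset SO_3$.
A self-dual representation of dimension $3$ with no stable line is irreducible, so $M$
is simple. If $G(M)$ were finite, some $[n]^*\widehat M$ would be trivial, by Lemma
\ref{components}. Then $\widehat M$ would receive a non-zero map from a torsion line
bundle, against the claim. An infinite irreducible closed subgroup of $SO_3$ is the
whole group, so $G(M)=SO_3=PGL_2$.

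The torsor $\cT$ is the one given by the projective bundle $\PP(\cS|_Y)$. If it lifted to
$SL_2$, then $\det\cS|_Y=L|_Y$ would be a square in $\Pic(Y)=\Pic(\hA)$. But $\cO(b)$ has
degree $1$. Hence $w\neq0$.
\end{proof}

\appendix
\section{Appendix: lattices at infinity}\label{app}

This appendix proves Proposition \ref{key}. We first show that certain kernels are good
sheaves. We then use them to enlarge a good order in $\cEnd(\cS)$ until it is maximal.

\subsection{Kernels}

Let $I=\cO_{\oY}(-D)$. We work in the category of coherent sheaves on $\oY$ modulo those
whose support is disjoint from $D_K$. Its objects annihilated by $I$ are the coherent
sheaves on $D_K$. Let $\mathbf C$ be the full subcategory of objects having a finite
filtration whose quotients are homogeneous bundles on $D_K$. It is closed under
extensions and under tensor product with $I$.

\begin{lemma}\label{filt}
The category $\mathbf C$ is closed under kernels, cokernels and images.
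\end{lemma}

\begin{proof}
This is a standard argument ({\it cf.} \cite{Ri}). Call a non-zero homogeneous bundle
{\em minimal} if it has no proper non-zero homogeneous subbundle. A non-zero map between
minimal bundles is an isomorphism, and every $B\in\mathbf C$ has a filtration $(B_i)$
with minimal quotients.

Let $H$ be minimal and let $H\to B$ be non-zero. Take the first $B_i$ containing the
image. Then $H\to B_i/B_{i-1}$ is an isomorphism. So $H\to B$ is injective and
$B/H\in\mathbf C$.

Now let $f:B'\to B$ be a morphism in $\mathbf C$, and let $H\subset B'$ be the first step
of a filtration with minimal quotients. If $f(H)=0$, replace $f$ by $B'/H\to B$.
Otherwise replace it by $B'/H\to B/f(H)$. In both cases the cokernel is unchanged, and
$\ker f$ is either the new kernel or an extension of it by $H$. Induction on the length
of the filtration gives $\ker f,\ \mathrm{coker} f\in\mathbf C$. The image is the kernel
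of the map to the cokernel.
\end{proof}

Call a coherent sheaf $\cF$ on $\oY$ {\em admissible} if $\cF/I^k\cF\in\mathbf C$ for all
$k\geq1$. Good sheaves are admissible. So are the objects $B$ of $\mathbf C$, because
$B/I^kB$ is the cokernel of $I^k\otimes B\to B$.

\begin{lemma}\label{kernel}
Let $f:\cF\to\cG$ be a morphism, with $\cF$ good and $\cG$ admissible. Then
$\cK=\ker f$ is good.
\end{lemma}

\begin{proof}
Let $f_m:\cF/I^m\cF\to\cG/I^m\cG$ be the induced map. By the Artin--Rees lemma, choose
$l$ and then $m\geq l$ such that
$$\cK\cap I^l\cF\subset I\cK,\qquad f(\cF)\cap I^m\cG\subset I^lf(\cF).$$
The second inclusion shows that the image of $\ker f_m$ in $\cF/I^l\cF$ is
$$B=\cK/(\cK\cap I^l\cF).$$
So $B\in\mathbf C$, by Lemma \ref{filt}. The first inclusion gives
$\cK/I\cK=B/IB\in\mathbf C$. Thus $\cK|_{D_K}$ is an iterated extension of homogeneous
bundles, and it is a homogeneous bundle.

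At a point of $D_K$, a local equation of $D$ is a non-zero-divisor on $\cK\subset\cF$,
and $\cK/I\cK$ is free over $\cO_D$. Hence $\cK$ is free at this point.
\end{proof}

\subsection{Orders}

Let $F=\CC(Y)$, and let $R\subset F$ be the local ring of $\oY$ at the generic point of
$D$. It is a discrete valuation ring, with uniformizer $t$ and residue field
$\kappa=\CC(D)$.

A {\em lattice} of a reflexive sheaf on $Y$ is a finitely generated $R$-submodule which
spans its generic stalk. A lattice $\Lambda$ determines a reflexive extension
$\Lambda^\sim$ to $\oY$, with stalk $\Lambda$ at the generic point of $D$, and every
reflexive extension arises in this way. We call $\Lambda$ {\em good} if $\Lambda^\sim$ is
good. The double dual of a good sheaf is good, so the stalk of any good extension is a
good lattice.

Let $\cS$ be as in Proposition \ref{key}, and put $\cE=\cEnd(\cS)$. Its generic stalk
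$\cE_F$ is a matrix algebra over $F$. An {\em order} is a lattice in $\cE_F$ which is a
subring containing $1$. Every lattice $\Lambda\subset\cE_F$ has a left order
$$\fo(\Lambda)=\{a\in\cE_F:\ a\Lambda\subset\Lambda\}.$$

\begin{lemma}\label{leftorder}
If $\Lambda$ is good, then $\fo(\Lambda)$ is good.
\end{lemma}

\begin{proof}
Choose $k$ with $\fo(\Lambda)\subset t^{-k}\Lambda$. For large $m$, left multiplication
$\cE\to\cEnd(\cE)$ extends to a map $\Lambda^\sim(kD)\to\cEnd(\Lambda^\sim)(mD)$. Consider
the induced map
$$\Lambda^\sim(kD)\longrightarrow\cEnd(\Lambda^\sim)(mD)\big/\cEnd(\Lambda^\sim).$$
Its source is good and its target lies in $\mathbf C$. Its kernel extends $\cE$ and has
stalk $\fo(\Lambda)$. Apply Lemma \ref{kernel}.
\end{proof}

\begin{lemma}\label{ideals}
If $\fo$ is a good order, every maximal two-sided ideal $\fm$ of $\fo$ is a good lattice.
\end{lemma}

\begin{proof}
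The restriction $B=\fo^\sim|_{D_K}$ is a homogeneous bundle of algebras, with generic
fibre $\fo/t\fo$. Let $J$ be the kernel of the map $B\to B^\vee$ given by the trace form
of the regular representation. It is a homogeneous subbundle. In characteristic zero its
generic fibre is the radical of $\fo/t\fo$. So $\overline B=B/J$ is a homogeneous bundle
of algebras whose generic fibre $\overline B_\kappa$ is semisimple. The trace form of
$\overline B$ is non-degenerate at the generic point, hence everywhere, since it has
constant rank.

By Nakayama's lemma $t\in\fm$. So $\fm$ is the kernel of $\fo\to e\overline B_\kappa$ for
a central idempotent $e$ of $\overline B_\kappa$. If $b$ is a local section of
$\overline B$, then $eb$ is integral over $\cO_{D_K}$, so its trace is a regular function.
As the trace form is perfect, $e$ is a global section of $\overline B$. Hence
$e\overline B$ is homogeneous.

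The quotient $e\overline B$ of $B$ extends to a coherent quotient $\cG$ of $\fo^\sim|_D$,
and $\cG\in\mathbf C$. The kernel of $\fo^\sim\to\cG$ extends $\cE$ and has stalk $\fm$.
Apply Lemma \ref{kernel}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{key}.}
By hypothesis $\cE$ has a good lattice, hence a good order, by Lemma \ref{leftorder}. All
orders containing a given one lie in its dual lattice for the trace form. So there is an
order $\fo$ which is maximal among good orders. Lemmas \ref{leftorder} and \ref{ideals}
give
\begin{equation}\label{stable}
\fo(\fm)=\fo\quad\mbox{for every maximal two-sided ideal }\fm\subset\fo.
\end{equation}

Choose a lattice $L$ of $\cS$ stable under $\fo$, and put $\fo'=\End_R(L)\supset\fo$. We
show that $\fo=\fo'$, by a classical argument from the theory of orders ({\it cf.}
\cite{AG}). Suppose not. The right $\fo$-module $\fo'/\fo$ has finite length, so it has a
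simple submodule, whose annihilator is a maximal two-sided ideal $\fm$. Then
$$N=\{a\in\fo':\ a\fm\subset\fo\}$$
is an $\fo$-bimodule strictly containing $\fo$. The product $N\fm$ is a two-sided ideal of
$\fo$ containing $\fm$. By (\ref{stable}) it is not $\fm$, so $N\fm=\fo$. It follows that
$N^k\fm^k=\fo$ for all $k$. The chain $N\subset N^2\subset\cdots$ lies in $\fo'$, so
$N^k=N^{k+1}$ for some $k$. Multiplying on the right by $\fm^k$ gives $\fo=N$, a
contradiction.

Thus the reflexive sheaf $\cEnd(L^\sim)$ equals $\fo^\sim$, and it is good. By a theorem
of Auslander and Goldman (\cite[Theorem 4.4]{AG}), a reflexive module over a regular local
ring is free if its endomorphism ring is a free module. So $L^\sim$ is locally free at the
points of $D_K$. Put $H=L^\sim|_{D_K}$. Then $H\otimes H^\vee$ is homogeneous. Also
$\det H\in\Pic^0$, because $\det L^\sim$ differs from an element of $\pi^*\Pic^0(\hA)$ by a
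multiple of $D$.

It remains to see that $H$ is homogeneous. We may work over $\overline K$, which is
isomorphic to $\CC$ as a field. Let $f$ be a map from a smooth projective curve to
$\hA_{\overline K}$, and let $Q$ be a quotient line bundle of $f^*H$. Then
$Q\otimes f^*H^\vee$ is a quotient of the nef bundle $f^*(H\otimes H^\vee)$, and its degree
is $\mathrm{rk}(H)\deg Q$. So $\deg Q\geq0$, and $H$ is nef. The same argument applies to
$H^\vee$.

A bundle on a complex projective manifold which is nef and has nef dual is an iterated
extension of unitary flat bundles (\cite[Theorem 1.18]{DPS}). On an abelian variety these
are direct sums of line bundles in $\Pic^0$. Hence $H$ is homogeneous, and $L^\sim$ is a
good extension of $\cS$. \hfill$\Box$

\end{document}
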